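\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\av}[1]{[#1]_{\mathrm{av}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Algebraic correlation length of the bimodal Ising spin glass\\
on a two-dimensional hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove algebraic low-temperature scaling for the $\pm J$ Ising spin glass on
the two-dimensional Migdal-Kadanoff lattice with three branches. The
correlation length $\xi$ is finite at every $T>0$ and lies between two powers
of $1/T$ as $T\to0$. Despite the gap $4J$, the thermal energy density is, up to
constant factors, $\ell^{-2}$, where $\ell$ is the algebraically diverging
length at which the domain-wall entropy reaches $J/T$. Moreover, $\xi$ exceeds
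$\ell$ by a power, so hyperscaling fails for the specific heat. The proofs are
analytic. They do not cover the square lattice.
\end{abstract}

\maketitle

\section{Introduction}

With couplings $\pm J$, the two-dimensional Ising spin glass has a discrete
spectrum and many ground states. Whether the gap or the degeneracy governs its
behavior at low temperature has been debated since the 1980s.

Early work on the square lattice favored activated laws,
$\xi\sim e^{n\beta J}$ and $C_V\sim T^{-2}e^{-A\beta J}$, with $\beta=1/T$.
Wang and Swendsen~\cite{wang} and Lukic \emph{et al.}~\cite{lukic} obtained
$A=2$, while Saul and Kardar~\cite{saul} obtained $A=4$. Katzgraber and
Lee~\cite{kl} measured $\xi$ directly and found $n=2$, as had
Houdayer~\cite{houdayer}. From the hyperscaling relation $C_V\sim\xi^{-2}$ they
inferred $A=4$.

Later studies point to power laws. J\"org \emph{et al.}~\cite{jorg} found
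$\xi\sim T^{-\nu}$ with $\nu\approx3.5$, and a specific heat compatible with
hyperscaling. Thomas, Huse, and Middleton~\cite{thm1,thm2} argued instead that
the specific heat is controlled by a shorter length
$\ell\sim T^{-1/\theta_S}$, where $\theta_S\approx0.5$ is the exponent of the
domain-wall entropy. All these conclusions, collected in Table~\ref{tab}, rest
on numerical data and scaling arguments.

\begin{table}[h]
\caption{Low-temperature laws for the $\pm J$ spin glass in two dimensions. MK
is the Migdal-Kadanoff lattice of Sec.~\ref{sec:model}. Only the last row is
proved; its entry for $C_V$ holds after integration over temperature.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Reference & Lattice & $\xi$ & $C_V$\\ \hline
Lukic \emph{et al.}~\cite{lukic} & square & $n=1$ & $A=2$\\
Katzgraber and Lee~\cite{kl} & square & $n=2$ & $A=4$ (inferred)\\
J\"org \emph{et al.}~\cite{jorg} & square, MK & $\nu\approx3.5$ & $\xi^{-2}$\\
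Thomas \emph{et al.}~\cite{thm1,thm2} & square & $\nu\approx5.5$ & $1/(T\ell^2)$\\
This work & MK & between two powers & $1/(T\ell^2)\gg\xi^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

The theoretical support for power laws in Ref.~\cite{jorg} comes from the
Migdal-Kadanoff lattice with three branches and scale factor three. There the
$\pm J$ model has a zero-temperature fixed point on the odd
integers~\cite{amoruso}. Numerically, entropy drives the flow away from it and
eventually to the paramagnet~\cite{jorg,krzakala}.

Rigorous work on such lattices has treated other regimes. Collet and
Eckmann~\cite{ce} and Pei~\cite{pei} proved spin-glass order for couplings with
a density, in dimensions above two. Okuyama and Ohzeki~\cite{oo} excluded order
for $\pm J$ couplings on certain lattices with an even number of branches, and
left odd numbers open. An odd number is harder because no zero-temperature
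coupling ever vanishes.

Here we control the whole flow on the lattice of Ref.~\cite{jorg}. We prove
that $T_c=0$, exclude activated laws for both $\xi$ and $C_V$, and establish
the relation between thermal energy and crossover length proposed in
Refs.~\cite{thm1,thm2}. We know of no earlier proof of these statements. We do
not settle the square lattice. Section~\ref{sec:model} defines the model,
Sec.~\ref{sec:results} contains the theorem and its proof, and
Sec.~\ref{sec:conclusions} discusses what remains open.

\section{Model and Observables}
\label{sec:model}

A \emph{cell} of level $0$ is one bond. A \emph{branch} of level $k$ consists
of three level-$k$ cells in series. A cell of level $k+1$ consists of three
level-$k$ branches in parallel. Cells and branches are called \emph{blocks}. A
level-$k$ cell has $9^k$ bonds and its two terminals are $3^k$ apart, so the
dimension is two. The Hamiltonian is
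\begin{equation}
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j ,
\end{equation}
with independent couplings $J_{ij}=\pm1$ of equal probability. We write
$\langle\cdot\rangle$ for thermal averages, and $P$, $\av{\cdot}$,
$\|\cdot\|_p$ for disorder probabilities, averages and norms. The average of
$X$ restricted to an event $\mathcal A$ is $\av{X;\mathcal A}$. Positive
constants $c,C$ do not depend on $T$ or on the level, and may change from line
to line.

Let $\tau$ be the product of the terminal spins of a block. Summing over
interior spins gives a weight proportional to $e^{K\tau}$ for a cell and to
$e^{Y\tau}$ for a branch. Starting from $K=\beta J_{ij}$, one step of the exact
recursion is
\begin{equation}
\tanh Y=\prod_{i=1}^3\tanh K_i,\qquad K'=Y_1+Y_2+Y_3 ,
\label{rec}
\end{equation}
with independent copies on the right. A subscript $k$ will denote the level.
All these variables are symmetric, since one may reverse the bonds at a
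terminal.

Put $\delta=\frac12\ln3$ and
$u(x)=-\ln\tanh x=2\operatorname{artanh}e^{-2x}$. Then $u(|Y|)=u_1+u_2+u_3$
with $u_i=u(|K_i|)$, and $u(x+a)\le e^{-2a}u(x)$ for $a\ge0$. It follows that
\begin{equation}
\min_i|K_i|-\delta\le|Y|\le\min_i|K_i|,\qquad
\Big|\frac{\partial Y}{\partial K_i}\Big|
=\frac{\sinh u_i}{\sinh(u_1+u_2+u_3)}\le1 .
\label{series}
\end{equation}

The spin-glass correlation at distance $3^k$ is
$q_k=\av{\langle\tau\rangle^2}=\av{\tanh^2K_k}$. For independent symmetric
$a,b$, averaging over the relative sign gives
$\av{\sech^2(a+b)}\ge\av{\sech^2a}\av{\sech^2b}$. Hence
$1-q_{k+1}\ge(1-q_k^3)^3$. Also, given $Y_1$, we have $|K'|\ge|Y_1|$ with
probability at least $1/2$. Thus $q_k^3/2\le q_{k+1}\le3q_k^3$. By iteration,
the \emph{correlation length}, defined by $1/\xi=-\lim_k3^{-k}\ln q_k$, exists
and satisfies
\begin{equation}
3^{-k}\ln\frac1{\sqrt3\,q_k}\le\frac1\xi\le3^{-k}\ln\frac{\sqrt2}{q_k}
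\qquad\text{for all }k .
\label{xi}
\end{equation}

At $T=0$ we follow energy and entropy separately, as in Ref.~\cite{ricci}. At
given $\tau$, the lowest energy of a cell is a constant minus $E\tau$, and the
number of minimizers is proportional to $e^{S\tau}$. Put $s=S\sgn E$, and use
$\hat E,\hat S,\hat s$ for a branch. The cells of a branch with the smallest
$|E_i|$ are called \emph{tied}. In parallel, energies and entropies add. In
series,
\begin{equation}
\hat E=\min_i|E_i|\prod_i\sgn E_i,\qquad
e^{-2\hat s}=\sum_{i\ \mathrm{tied}}e^{-2s_i},\qquad
|\hat S|\le\delta+\max_{i\ \mathrm{tied}}|S_i| .
\label{zero}
\end{equation}
Every $E$ is odd, and its sign is independent of $(|E|,s)$.

The width of the domain-wall entropy and the \emph{crossover length} are
defined by
\begin{equation}
w_k^2=\Var\big(\hat s_k\,\big|\,|\hat E_k|=1\big),\qquad
\ell(T)=\max\{3^k:w_k\le\beta\}.
\end{equation}
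The \emph{thermal energy} per bond of a level-$N$ cell is
$\Delta e=9^{-N}\av{\langle\mathcal H\rangle-\min\mathcal H}=\int_0^TC_V\,dT'$.

\section{Results}
\label{sec:results}

\begin{theorem}
(a) $\xi(T)<\infty$ for every $T>0$. This holds for every symmetric bond
distribution.

For $\pm1$ bonds there is $\nu_+<\infty$ such that, for all small $T$:

(b) $cT^{-9/8}\le\ell\le CT^{-9}$;

(c) $c\,\ell^{-2}\le\Delta e\le C\ell^{-2}$ for all $N\ge N_0(T)$;

(d) $c\,\ell^{31/30}\le\xi\le T^{-\nu_+}$.
\end{theorem}

Part (d) excludes $\xi\sim e^{n\beta J}$ for every $n>0$. Parts (b) and (c)
give $cT^{18}\le\Delta e\le CT^{9/4}$, which excludes an activated specific
heat for every $A>0$. Since $\ell$ is monotone, hyperscaling and (d) would give
$\Delta e=O(T\ell^{-31/15})$, contradicting (c). If $\theta_S$ exists, then (c)
reads $\Delta e=T^{2/\theta_S+o(1)}$, the integrated form of the law in
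Refs.~\cite{thm1,thm2}.

We first show that the entropy grows geometrically with the level. We then show
that at the crossover length it fills the gaps between the odd multiples of
$\beta$ with polynomially small probability. Finally we show that the recursion
amplifies this probability until the system is paramagnetic.

\subsection{Growth of the domain-wall entropy}

\begin{lemma}\label{growth}
For $k\ge1$, $p_k=P(|E_k|=1)$ lies in $[0.67,0.75]$, and
$w_{k+1}^2\ge1.11\,w_k^2>0$.
\end{lemma}

\begin{proof}
Suppose $p_k\ge0.67$, which is true for $k=0$. Then
$v=P(|\hat E_k|=1)^3\ge(1-0.33^3)^3\ge0.896$. Call a cell of level $k+1$
\emph{regular} if its branches have energies $(1,1,-1)$, up to order and
overall sign. This has probability $\rho=3v/4\in[0.672,0.75]$, so
$p_{k+1}\ge0.67$. If three odd numbers do not all have modulus one, at most
half of their signed sums do. Therefore
\[
1-p_{k+1}\ge v/4+(1-v)/2=\tfrac12-\rho/3\ge\tfrac14 .
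\]

For $g=1,2,3$, let $\mathcal A_g$ be the event that a branch of level $k+1$ has
$g$ regular cells and that its other cells have $|E|\ge3$. On $\mathcal A_g$,
\[
\hat s=\Phi_g=-\tfrac12\ln\sum_{i\le g}e^{-2x_i},\qquad x_i=a_i+b_i-c_i ,
\]
where the $a_i,b_i,c_i$ are independent copies of $\hat s_k$ given
$|\hat E_k|=1$. Clearly $\Var\Phi_1=3w_k^2$.

For $g\ge2$ we project onto functions of one variable~\cite{hoeffding}. Let
$\psi_+(y)$ be the mean of $\Phi_g$ given $a_1=y$, and $-\psi_-(y)$ its mean
given $c_1=y$. Then
\[
\Var\Phi_g\ge g\,(2\Var\psi_++\Var\psi_-)\ge\tfrac23g\Var(\psi_++\psi_-).
\]
The derivatives $\psi_\pm'$ are conditional means of
$\pi=e^{-2x_1}/\sum_ie^{-2x_i}$.

For $g=2$, $\pi=\Lambda(x_2-x_1)$ with $\Lambda(z)=1/(1+e^{-2z})$. Let $\Sigma$
be a sum of two independent differences of copies, which is symmetric. Then
\[
\psi_+'(y)=\av{\Lambda(a_2-y+\Sigma)}=:\alpha(y),\qquad
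\psi_-'(y)=\av{\Lambda(y-c_2+\Sigma)}=1-\alpha(y).
\]
Hence $\Var\Phi_2\ge\frac43w_k^2$.

For $g=3$, $\pi\ge\Lambda(x_2-x_1)\Lambda(x_3-x_1)$, and the two factors are
independent given $x_1$. Jensen's inequality gives
$\psi_+'+\psi_-'\ge\alpha^2+(1-\alpha)^2\ge\frac12$. Hence
$\Var\Phi_3\ge\frac12w_k^2$.

Since $P(\mathcal A_g)=\binom3g\rho^g(1-p_{k+1})^{3-g}$, we obtain
\[
w_{k+1}^2\ge\sum_gP(\mathcal A_g)\Var\Phi_g
\ge\Big(\frac{9\rho}4-\rho^2+\frac{\rho^3}6\Big)w_k^2\ge1.11\,w_k^2 .
\]
Finally, at level $1$ we have $\hat s=-\delta-\frac12\ln g$ on $\mathcal A_g$,
so $w_1>0$.
\end{proof}

\begin{lemma}\label{moments}
For $k\ge1$, $\|S_k\|_{100}+\|\hat S_k\|_{100}\le Cw_k$ and $w_{k+1}\le Cw_k$.
\end{lemma}

\begin{proof}
Let $\mu_k$ be the mean of $\hat s_k$ given $|\hat E_k|=1$. The mean of
$\hat s_{k+1}$ given $\mathcal A_1$ is $\mu_k$, and $P(\mathcal A_1)\ge c$. So
$|\mu_{k+1}-\mu_k|\le Cw_{k+1}$, and Lemma~\ref{growth} gives
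$|\mu_k|\le Cw_k$.

A branch has $|\hat E|\ge3$ only if all its cells have $|E|\ge3$. By symmetry,
$\av{S_{k+1}^2}=3\av{\hat S_k^2}$. Splitting according to $|\hat E_{k+1}|$ and
using Eq.~\eqref{zero},
\[
\|\hat S_{k+1}\|_2\le Cw_{k+1}+\delta+3(1-p_{k+1})\|\hat S_k\|_2 .
\]
As $3(1-p_{k+1})\le0.99$, this gives $\|\hat S_k\|_2\le Cw_k$.

Now expand $\av{S_{k+1}^{100}}$. Odd moments vanish, so the mixed terms total
at most $C\|\hat S_k\|_{98}^{100}$. By interpolation this is at most
$\frac13\|\hat S_k\|_{100}^{100}+C\|\hat S_k\|_2^{100}$. Equation~\eqref{zero}
then yields
\[
\|\hat S_{k+1}\|_{100}\le10^{1/100}\|\hat S_k\|_{100}+Cw_k .
\]
Since $10^{1/100}<\sqrt{1.11}$, induction gives $\|\hat S_k\|_{100}\le Cw_k$.
The bound on $S_k$ follows, as does
$w_{k+1}\le C\|\hat S_{k+1}\|_{100}\le Cw_k$.
\end{proof}

\begin{lemma}\label{spread}
For $k\ge2$, $\sup_xP(|S_k-x|\le1)\le C(7/9)^{k/2}$ and
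$c(9/7)^{k/2}\le w_k\le C7^{k/2}$.
\end{lemma}

\begin{proof}
Call a cell \emph{aligned} if its three branch energies have the same sign.
This has probability $1/4$ and implies $|E|\ge3$. Let $V\ge0$ be a function of
a cell with $\av{V;\text{aligned}}\ge\frac14\av V$. A cell with $|E|\ge3$ is
tied only if both other cells have $|E|\ge3$. Therefore
\begin{equation}
\Big[\sum_{i\ \mathrm{tied}}V_i\Big]_{\mathrm{av}}
\le3\Big(\frac34+\frac{0.33^2}4\Big)\av V\le\frac73\av V .
\label{seven}
\end{equation}
The choice $V=S^2$ is allowed, because
$\av{(\hat s_1+\hat s_2+\hat s_3)^2}\ge3\av{\hat s^2}$. It gives
$\|\hat S_{k+1}\|_2\le\delta+\sqrt7\|\hat S_k\|_2$, and so $w_k\le C7^{k/2}$.

Call the level-$1$ branches of a level-$k$ cell \emph{leaves}. A leaf is
\emph{relevant} if it lies in a tied cell of every larger branch containing it.
Apply Eq.~\eqref{seven} level by level, with $V$ the number of relevant leaves.
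The mean number is at most $C7^k$.

A \emph{wall} is obtained by choosing, from the top down to the leaves, all
branches of each chosen cell and one cell of each chosen branch. It has
$M=3^{k-1}$ leaves, and there are at most $3^{M/2}$ walls. Call a leaf
\emph{active} if $|\hat E|=1$; this has probability $63/64$. Let $\mathcal W$
be the event that every wall has at least $M/2$ active leaves. Then
\[
P(\mathcal W^c)\le3^{M/2}\,2^M\,64^{-M/2}=(\sqrt3/4)^M .
\]

Condition on all leaf energies. The entropies $\hat s_e$ of the active leaves
are then independent, with a fixed nondegenerate law on an interval of length
$\delta$. By Eq.~\eqref{zero},
$\partial S_k/\partial\hat s_e=\epsilon_e\pi_e$. Here the sign $\epsilon_e$ is
fixed by the energies, and $\pi_e$ is the probability that $e$ lies on a random
wall that picks tied cells with weights proportional to $e^{-2s_i}$. In
particular $\sum_{e\ \mathrm{active}}\pi_e\ge M/2$ on $\mathcal W$.

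As a function of $y=\hat s_e$, the quantity $\tanh(S_k-x)$ has the form
$(ae^y+be^{-y})/(a'e^y+b'e^{-y})$ with $a',b'\ge0$. Its derivative therefore
changes by at most a factor $e^{2\delta}$ over the range of $y$. For active
$e$, conditionally on all other leaves,
\[
\epsilon_e\operatorname{Cov}\big(\hat s_e,\tanh(S_k-x)\big)
\ge c\,\av{\pi_e\sech^2(S_k-x)} .
\]
Sum this over the relevant active leaves and average. By the Cauchy-Schwarz
inequality the left side is at most $C7^{k/2}$. The right side is at least
$cM\av{\sech^2(S_k-x);\mathcal W}$. This proves the first claim. It implies
$\|S_k\|_2\ge c(9/7)^{k/2}$, and Lemma~\ref{moments} gives the lower bound on
$w_k$.
\end{proof}

Part (b) follows, since $2\ln3/\ln7>9/8$ and $2\ln3/\ln(9/7)<9$.

\subsection{Couplings at the crossover length}

Let $\kappa>0$ be small, and let $m$ be the largest level with
$w_m\le\kappa\beta$. In this subsection, constants that depend on $\kappa$
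carry it as a subscript, and $\beta$ is large in terms of $\kappa$. By
Lemmas~\ref{growth} and~\ref{moments},
\[
m=O(\ln\beta),\qquad w_{m-1}\ge c\kappa\beta,\qquad
c_\kappa\ell\le3^m\le\ell .
\]
A block is \emph{good} if it, and every block inside it, has entropy of modulus
at most $\beta/4$.

\begin{lemma}\label{good}
A block of level $k\le m$ fails to be good with probability at most
$C(w_k/\beta)^{100}$. Uniformly over good blocks of these levels,
$K=\beta E+S+o(1)$ and $Y=\beta\hat E+\hat S+o(1)$.
\end{lemma}

\begin{proof}
The failure probability is at most $\sum_{l\le k}C9^{k-l}(w_l/\beta)^{100}$,
and $1.11^{50}>9$. For the second claim, put $z_i=e^{-2|K_i|}$. Then
\begin{equation}
e^{-2|Y|}=\frac{z_1+z_2+z_3+z_1z_2z_3}{1+z_1z_2+z_1z_3+z_2z_3}.
\label{zform}
\end{equation}
While the errors are below $1$, every $z_i$ is at most $e^{-\beta}$, and an
untied $z_i$ is at most $e^{-2\beta}$ times a tied one. A series step thus adds
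$O(e^{-2\beta})$ to the largest error, and a parallel step at most triples it.
The total is $O(3^me^{-2\beta})=o(1)$.
\end{proof}

Equation~\eqref{zform} also shows that
\begin{equation}
Y=K_1+O(e^{-2\beta})\qquad\text{if }K_2,K_3\ge|K_1|+\beta .
\label{pass}
\end{equation}

We use two kinds of building blocks at levels $1\le k\le m$.

A \emph{strong cell} is a good cell with $E\ge3$, so that $K\ge2.7\beta$. For
small $\kappa$ it occurs with probability at least $1/10$.

A \emph{shift} is a pair of good branches with energies $+1$ and $-1$ whose sum
$d=Y+Y'$ satisfies $w_k/2\le|d|\le Dw_k$. For a suitable constant $D$ and small
$\kappa$, shifts of either prescribed sign occur with probability at least $c$.
Indeed, $d=\hat s-\hat s'+o(1)$ for good branches. Given the energies,
$\hat s-\hat s'$ is symmetric, with variance $2w_k^2$ and fourth moment at most
$Cw_k^4$. The claim follows from the Paley-Zygmund and Markov inequalities and
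Lemma~\ref{good}.

Fix $\varepsilon=10^{-4}$. For a given $r\ge1$, we say that a symmetric
variable $K$ has property $H(\gamma)$ if
\begin{equation}
P(|K-t|\le r)\ge\gamma\,P(|K|\ge|t|)
\quad\text{whenever }P(|K|\ge|t|)\ge\varepsilon .
\end{equation}

\begin{lemma}\label{fill}
For small $\kappa$ there are $j$ and $r$, independent of $\beta$, such that
(i) $P(K_{m+j}E_{m+j}<0)\ge c_\kappa$, and (ii) $K_{m+j}$ has property
$H(\beta^{-C_\kappa})$.
\end{lemma}

\begin{proof}
Choose $B=3^j\in[\kappa^{-3},3\kappa^{-3})$. Starting from a cell of level
$m+j$, mark all branches of each marked cell and the first cell of each marked
branch. Stop at the $B$ marked branches of level $m$. Require that all
level-$m$ cells outside these $B$ branches be strong, which has probability at
least $c_\kappa$.

An unmarked cell of level $m+i$ then has $E\ge3^{i+1}$ and
$K\ge2.6\cdot3^i\beta$. Suppose that the $B$ branches have $|\hat E|=1$ and
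$|Y|\le3\beta/2$. Equations~\eqref{zero} and~\eqref{pass} give
\begin{equation}
E_{m+j}=\sum_{i=1}^B\hat E^{(i)},\qquad K_{m+j}=\sum_{i=1}^BY^{(i)}+o(1).
\label{assemble}
\end{equation}

(i) Let one of the $B$ branches be good with $\hat E=1$, and let the others
form $(B-1)/2$ negative shifts. This has probability at least $c_\kappa$. Then
$E_{m+j}=1$, whereas $K_{m+j}\le2\beta-cB\kappa\beta<0$ for small $\kappa$.

(ii) Inside each of the $B$ branches, follow the nested sequence of first cells
and first branches down to a cell of level $1$. Impose three conditions:
\begin{itemize}
\item the level-$1$ cell has a prescribed energy $\pm1$;
\item the other two cells of each branch in the sequence are strong;
\item for $1\le k<m$, the other two branches of the level-$(k+1)$ cell in the
sequence form a shift $d_k$.
\end{itemize}
For small $\kappa$ we have $\sum_k|d_k|\le C\kappa\beta\le\beta/3$. So
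Eq.~\eqref{pass} applies at each level, and the branch has $\hat E=\pm1$ and
$Y=\pm\beta+\sum_kd_k+O(1)$. Prescribe the $B$ energies to sum to $1$. By
Eq.~\eqref{assemble},
\[
K_{m+j}=\beta+\sum_{k=1}^{m-1}\sum_{i=1}^Bd_k^{(i)}+O(B).
\]

Let $|t|\le t_*=Bw_{m-1}/2-\beta$, and note that $t_*\ge cB\kappa\beta$. Reveal
the shifts one at a time, from the highest level to the lowest. Require each to
have the sign of the current residual $z$, which is $t-\beta$ minus the shifts
already revealed.

A level-$k$ shift replaces $|z|$ by at most $\max(|z|-w_k/2,Dw_k)$. If
$|z|\le Bw_k/2$ before level $k$, then $|z|\le Dw_k$ after it. For small
$\kappa$, Lemma~\ref{moments} gives $Dw_k\le Bw_{k-1}/2$, so the procedure
continues and ends with $|z|\le Dw_1$.

The $O(Bm)$ conditions involve disjoint sets of bonds, and each has conditional
probability at least $c$. Hence, with $r=1+Dw_1+CB$,
\[
P(|K_{m+j}-t|\le r)\ge c_\kappa c^{Bm}\ge\beta^{-C_\kappa}
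\qquad\text{for }|t|\le t_* .
\]

It remains to show that $P(|K_{m+j}|>t_*)<\varepsilon$. Equation~\eqref{zero}
gives $\av{\hat E_{k+1}^2}\le1+3(0.33)^2\av{\hat E_k^2}$, and so
\begin{equation}
\sup_k\av{E_k^2}<\infty .
\label{Etwo}
\end{equation}
Replace $K$ by $0$ in each level-$m$ cell that is not good. This changes
$K_{m+j}$ with probability at most $CB^2\kappa^{100}\le C\kappa^{94}$. The
modified couplings are symmetric, with variance at most $C\beta^2$. A step of
Eq.~\eqref{rec} at most triples the variance. Chebyshev's inequality gives
$P(|K_{m+j}|>t_*)\le C\kappa^{94}+CB\beta^2/t_*^2\le C\kappa<\varepsilon$.
\end{proof}

From now on $\kappa$ is fixed.

\subsection{Thermal energy}

We prove part (c). Consider a branch $y$ whose cells have terminal products
$\tau_1,\tau_2,\tau_3$, and put
\[
x_y=\sum_{i=1}^3(|E_i|-E_i\tau_i)-(|\hat E|-\hat E\tau_1\tau_2\tau_3).
\]
This is a nonnegative multiple of $4$ and is at most $2\sum_i|E_i|$. It is
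positive when two of the $E_i\tau_i$ are negative. Telescoping over the levels
gives
\[
\mathcal H-\min\mathcal H=\sum_yx_y+|E_N|-E_N\tau .
\]
There are $9^{N-k}/3$ branches of level $k$. Given the terminal spins of $y$,
the four allowed triples $(\tau_i)$ have weights $\exp\sum_iK_i\tau_i$.

For the lower bound, take $k=m+j$. By Lemma~\ref{fill}(i), with probability at
least $c$ all three cells of $y$ have $K_iE_i<0$. The most probable triple has
weight at least $1/4$ and has at least two positive $K_i\tau_i$. It therefore
has $x_y\ge4$. Thus $\av{\langle x_y\rangle}\ge c$, and $\Delta e\ge c9^{-m}$.

For the upper bound, Eq.~\eqref{Etwo} shows that the levels $k>m$ and the final
term contribute at most $C9^{-m}$. Let $k\le m$. In a good branch, a triple
with $x_y\ge4$ has weight at most
$e^{-\beta x_y+3\beta/2+o(1)}\le e^{-\beta x_y/2}$ relative to a triple with
$x_y=0$. Hence $\langle x_y\rangle\le e^{-\beta}$. For branches that are not
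good, we use the Cauchy-Schwarz inequality, Eq.~\eqref{Etwo} and
Lemma~\ref{good}. Together these give
\[
\av{\langle x_y\rangle}\le e^{-\beta}+C(w_k/\beta)^{50}
\le e^{-\beta}+C\,13^{-(m-k)},
\]
because $1.11^{25}>13$. Summing with weights $9^{-k}$, and using
$m=O(\ln\beta)$, we get $\Delta e\le C9^{-m}$. \qed

\subsection{Flow beyond the crossover length}

The next two lemmas hold for arbitrary symmetric distributions. The strategy of
following the density of the effective coupling through the recursion goes back
to Ref.~\cite{ce}. Upper bounds on the density are used there, whereas we need
lower bounds.

\begin{lemma}\label{amplify}
Let $\lambda=10^{-7}$, $\gamma_*=(\lambda\varepsilon)^3/16$ and $r\ge1$. If $K$
has property $H(\gamma)$ with $\gamma\le\gamma_*$, then $K'$ has property
$H((1+\lambda)\gamma)$, with the same $r$.
\end{lemma}

\begin{proof}
\emph{Series step.} Put $F(t)=P(|K|\ge|t|)$, $G(t)=P(|Y|\ge|t|)$ and
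$W(t)=P(|Y-t|\le r)$. We claim that for all $t$
\begin{equation}
W(t)\ge\gamma'\,\big(G(t)-8\varepsilon^3\big),\qquad
\gamma'=3(1-\lambda)^3\gamma .
\label{W}
\end{equation}
We may assume $t\ge0$ and $G(t)\ge8\varepsilon^3$. Since $G\le F^3$, we have
$F(t)\ge2\varepsilon$. Let $I=[t,t+r+\frac12]$.

Suppose first that $P(|K|\in I)\ge\lambda F(t)$. For $x\ge1$,
\[
3u(x+\tfrac12)\ge\frac6e\,e^{-2x}\ge\frac{2e^{-2x}}{1-e^{-4x}}\ge u(x).
\]
So if all three $|K_i|$ lie in $I$, then $t-\delta\le|Y|\le t+r$. Hence
$W(t)\ge4(\lambda\varepsilon)^3\ge3\gamma$, which proves the claim in this
case.

Otherwise, $|K|>t+r+\frac12$ with probability at least $(1-\lambda)F(t)$. Fix
$K_2$ and $K_3$ of such size. Then $Y=t$ at a value $K_1=t_1$ with
$t\le|t_1|\le t+\frac12$. This is clear for $t=0$, and for $t>0$ it follows
from $u(t)-u_2-u_3\ge(1-2e^{-3})u(t)\ge u(t+\frac12)$.

Thus $F(t_1)\ge(1-\lambda)F(t)\ge\varepsilon$. By $H(\gamma)$, the event
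$|K_1-t_1|\le r$ has probability at least $\gamma(1-\lambda)F(t)$. On it
$|Y-t|\le r$, by Eq.~\eqref{series}, and $|K_1|\le t+r+\frac12$. The three
events obtained by permuting the cells are therefore disjoint. So
$W(t)\ge\gamma'F(t)^3$, and Eq.~\eqref{W} follows.

\emph{Parallel step.} Take $t\ge0$ with $f=P(|K'|\ge t)\ge\varepsilon$. Put
$X_i=|Y_i|$, $z=t-Y_2-Y_3$ and $W_*=P(|K'-t|\le r)=\av{W(z)}$.

If three numbers lie in an interval, so does the largest minus the middle one
plus the smallest. So if $P(|X_1-t|\le r)\ge\lambda\varepsilon$, then
$W_*\ge(\lambda\varepsilon)^3/8\ge2\gamma$ and we are done. Assume the
contrary.

Fix the $X_i$, and regard the three signs as a vertex of a cube. Let $U$ be the
set of vertices with $K'\ge t$. If $t=0$, keep a vertex with $K'=0$ only when
its first sign is positive. Then $U$ is increasing, contains no antipodal pair,
and satisfies $f=\av{|U|}/4$.

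If $U$ is empty or a face, $|U|$ edges leave it. Otherwise $U$ consists of the
top vertex and some of its neighbors, and $|U|+2$ edges leave it. Let $h$ be
the probability of this last case. An edge leaving $U$ in direction $1$
requires $X_1\ge|z|$. A face requires that one $X_i$ be at least $t$ plus the
other two. By permutation symmetry,
\begin{equation}
3\av{G(z)}\ge f+h/2,\qquad 3\av{G(t+X_2+X_3)}\ge f-h .
\label{cube}
\end{equation}
If $h\ge2\times10^{-6}f$, Eqs.~\eqref{W} and~\eqref{cube} give
\[
W_*\ge(1-\lambda)^3(1+10^{-6}-24\varepsilon^2)\gamma f\ge(1+\lambda)\gamma f .
\]

Now let $h<2\times10^{-6}f$. Write $X_-\le X_+$ for the ordered pair $X_2,X_3$.
At most two indices have $X_i$ strictly above the minimum of the other two.
Hence
\begin{equation}
W_*\ge\tfrac32P(|K'-t|\le r,\ X_1>X_-)\ge\tfrac32\av{W(z);|z|>X_-+r}.
\label{two}
\end{equation}
Call the pair \emph{exceptional} if
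\begin{itemize}
\item[(A)] $X_2$ or $X_3$ is within $r$ of $t$, or
\item[(B)] $X_->t+r$ and $X_+\le3X_-$.
\end{itemize}
For any other pair, at least three of the four values $z=t\pm X_+\pm X_-$
satisfy $|z|>X_-+r$. To see this, we check them in turn.
\begin{itemize}
\item The value $t+X_++X_-$ fails only if $t+X_+\le r$, which implies (A).
\item The value $t+X_+-X_-$ fails only if $t+X_+\le2X_-+r$. Then $X_-\ge t-r$.
So either (A) holds, or $X_->t+r$ and $X_+\le3X_-$, which is (B).
\item The value $t-X_++X_-$ works if $X_+<t-r$, and $t-X_+-X_-$ works if
$X_+>t+r$. One of these holds unless (A) does.
\end{itemize}

Case (A) has probability at most $2\lambda\varepsilon$. For (B), let
$a_i=P\big(2^i<X_1/(t+r)\le2^{i+1}\big)$ for $i\ge0$, and let $a=\sum_ia_i$.
Three magnitudes above $t$ make $U$ nonempty, so $a^3\le4f$. Three magnitudes
in the same dyadic interval also prevent a face, so $\sum_ia_i^3\le h$. In case
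(B) the dyadic indices of $X_2$ and $X_3$ differ by at most two. Therefore
\[
P\big(\text{(B)},\ X_1\ge t+X_2+X_3\big)\le5a\sum_ia_i^2
\le5a^{3/2}h^{1/2}\le10\sqrt{fh}.
\]
Since $|z|\le t+X_2+X_3$, Eqs.~\eqref{W}, \eqref{cube} and~\eqref{two} give
\[
W_*\ge\frac32\gamma'\Big\{\frac34\Big(\frac{f-h}3-2\lambda\varepsilon
-10\sqrt{fh}\Big)-8\varepsilon^3\Big\}\ge1.07\,\gamma f .\qedhere
\]
\end{proof}

Once $H(\gamma_*)$ holds, it therefore holds at all later levels. It implies
\begin{equation}
P(|K|\ge R)<\varepsilon,\qquad R=3r/(\gamma_*\varepsilon).
\label{tight}
\end{equation}
Otherwise the disjoint windows centered at the multiples of $3r$ in $[0,R]$
would have total probability above one.

\begin{lemma}\label{end}
For every $R$ there is $k_R$ with the following property. If a symmetric
sequence generated by Eq.~\eqref{rec} satisfies $P(|K|\ge R)\le\varepsilon$ at
levels $0,\dots,k_R$, then $q_{k_R}\le1/5$.
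\end{lemma}

\begin{proof}
Suppose not. Then there are arbitrarily long such sequences ending with
$q>1/5$. Number their levels so that they end at $0$.

Equation~\eqref{series} gives $P(|K'|\ge3x)\le3P(|K|\ge x)^3$. So
$P(|K|\ge3^iR)\le(2\varepsilon)^{3^i}$ once $i$ steps have been taken. A
diagonal subsequence thus converges weakly to a sequence $(K_{-k})_{k\ge0}$.
The limit obeys Eq.~\eqref{rec} and has $q_0\ge1/5$,
$P(|K_{-k}|>R)\le\varepsilon$, and uniform exponential tails. Since
$|Y|\le\frac13\sum_i|K_i|$, we have $\av{e^{b|K'|}}\le\av{e^{b|K|/3}}^9$ for
$b>0$. Hence every exponential moment is bounded uniformly in $k$.

View $K_0$ as a function of the $9^k$ couplings $K_e$ of level $-k$. Let
$\phi(x)$ be its value when $K_e=x$ and the others are fixed. The partition
functions at $\tau=\pm1$ are positive combinations of $e^x$ and $e^{-x}$. So
$\phi'(x)$ is a constant divided by $\cosh(x-x_+)\cosh(x-x_-)$, for some
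$x_\pm$, and
\[
e^{-2|x|}|\phi'(0)|\le|\phi'(x)|\le e^{2|x|}|\phi'(0)| .
\]

Reversing the $3^k$ couplings at one terminal reverses $K_0$. (Related
sign-reversal arguments appear in Ref.~\cite{chatterjee}.) Reverse them one at
a time. Each intermediate configuration has the original law, and all $e$ are
equivalent. Therefore
\begin{equation}
2\av{|K_0|}\le3^k\av{2|K_e|e^{2|K_e|}}\av{|\phi'(0)|}
\le C\,3^{-k}\Big[\sum_e\Big|\frac{\partial K_0}{\partial K_e}\Big|\Big]_{\mathrm{av}},
\label{cut}
\end{equation}
where $C$ may depend on $R$ but not on $k$.

By Eq.~\eqref{series}, $\sum_i|\partial Y/\partial K_i|\le1$ in every branch.
Call a branch \emph{damped} if two of its cells have $|K|\le R$. We have
$\sinh(a+b)\ge(\sinh a+\sinh b)\min(\cosh a,\cosh b)$. So in a damped branch
the sum is at most $1/\cosh u(R)=\tanh2R<1$. The couplings $e$ that lie in at
least $k/2$ damped branches therefore contribute at most
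$3^k(\tanh2R)^{k/2}$ to the sum in Eq.~\eqref{cut}.

A branch containing $e$ is undamped only if one of its two cells not containing
$e$ has $|K|>R$. These events are independent for the $k$ levels. Thus the mean
number of the remaining $e$ is at most $9^k2^k(2\varepsilon)^{k/2}$, and each
contributes at most $1$. Altogether,
\[
\av{|K_0|}\le C\big\{(\tanh2R)^{k/2}+(6\sqrt{2\varepsilon})^k\big\}.
\]
Letting $k\to\infty$ gives $K_0=0$, which contradicts $q_0\ge1/5$.
\end{proof}

\subsection{Correlation length}

\emph{Part (a).} Any symmetric initial coupling has property $H(\gamma_*)$ if
$r$ is large enough. By Lemma~\ref{amplify}, Eq.~\eqref{tight} holds at all
levels. Lemma~\ref{end} gives a level $k$ with $q_k\le1/5$, and
Eq.~\eqref{xi} gives $\xi\le3^k$.

\emph{Upper bound in (d).} By Lemma~\ref{fill}(ii), $H(\beta^{-C})$ holds at
level $m+j$, with $r$ independent of $\beta$. By Lemma~\ref{amplify},
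$H(\gamma_*)$ holds after $O(\ln\beta)$ further steps and from then on. The
constant $R$ in Eq.~\eqref{tight} does not depend on $\beta$. Lemma~\ref{end}
therefore gives $q_k\le1/5$ at a level $k=O(\ln\beta)$. Hence
$\xi\le3^k\le\beta^{\nu_+}$.

\emph{Lower bound in (d).} Put $Q_k(b)=\sup_xP(|K_k-x|\le b)$.
Equations~\eqref{rec} and~\eqref{series} give $Q_{k+1}(b)\le6Q_k(b+\delta)$.
Let $i=\lfloor m/30\rfloor$. In a good cell, the condition $|K-x|\le1$
determines $E$ and confines $S$ to a bounded interval. Lemmas~\ref{spread}
and~\ref{good}, with $1.11^{50}>180$, therefore give
\[
Q_{m-i}(1)\le C(7/9)^{29i/2}+C\,180^{-i}.
\]
After $2i$ further steps,
\[
P(|K_{m+i}|\le1)\le C\,i\,36^i\big\{(7/9)^{29i/2}+180^{-i}\big\}.
\]
This tends to zero as $T\to0$, because $(9/7)^{29/2}>38$. Since
$\tanh^21>1/2$, we have $q_{m+i}\ge1/2$ for small $T$. Equation~\eqref{xi}
gives $\xi\ge c3^{m+i}\ge c\,\ell^{31/30}$. \qed

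\section{Conclusions}
\label{sec:conclusions}

On the two-dimensional Migdal-Kadanoff lattice with three branches, the
$\pm J$ spin glass has $T_c=0$ and a correlation length bounded by powers of
$1/T$. The gap does not fix the thermal energy, which is of order $\ell^{-2}$.
On this lattice neither the exponential law of Ref.~\cite{kl} nor the
hyperscaling relation used there holds. The algebraic correlation length
proposed in Ref.~\cite{jorg} is confirmed, but the specific heat follows
Refs.~\cite{thm1,thm2}.

The result falls short of the original problem, which concerns the square
lattice. Our proofs use the independence of blocks, and the fact that a wall of
length $L$ crosses exactly $L$ bonds. Neither is available there. Even on the
hierarchical lattice, we have not shown that the exponents $\nu$ and $\theta_S$
exist. Our value of $\nu_+$ is also far too large to distinguish between the
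numerical proposals $\nu\approx3.5$ and $\nu\approx5.5$.

\end{document}
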